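\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\st}{\operatorname{state}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1.}}

\title{First-order logic and aperiodicity for nominal automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which languages of deterministic register automata can be defined in first-order logic, with the order on positions and equality of data values. We prove that these are exactly the languages whose minimal automaton, taken in nominal sets, is aperiodic. It follows that first-order definability is decidable for deterministic register automata, which settles a problem left open by Benedikt, Ley and Puppis. The problem is \textsc{ExpSpace}-complete.
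\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We compare two ways of describing a language of data words. Each position of such a word carries a label from a finite set $\Sigma$ and a data value from an infinite set $\D$. A \emph{deterministic register automaton} reads the word once, and remembers boundedly many values. A \emph{first-order sentence} quantifies over positions, and can test their labels, their order, and whether two of them carry the same value. Some automata can be replaced by a sentence and others cannot:
\begin{itemize}
\item \emph{Recurrence.} An automaton stores the first value and waits for it to appear again. The language
\[
\{a_1\cdots a_n : a_i=a_1 \text{ for some } i>1\}
\]
is clearly first-order definable.
\item \emph{Pointer chasing.} An automaton reads pairs $(a_1,b_1)\cdots(a_n,b_n)$, each written as two letters. A register starts with $a_1$, and is set to $b_i$ whenever it equals $a_i$. The word is accepted if the register ends with $a_1$. For distinct $a,b,c$, the word
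\[
\big((a,c)\,(b,a)\,(c,b)\big)^t
\]
is accepted if and only if $t$ is even, so no sentence defines this language.
\end{itemize}

In the second example, the obstacle is already visible on three data values. One might expect other obstacles, which show up only as the number of values grows. Our main result is that there are none.

\subsection{Contribution}
We give a characterization and a decision procedure.

\runin{A Sch\"utzenberger theorem for register automata}
Boja\'nczyk, Klin and Lasota~\cite{BKL14} showed that every deterministic register automaton has a minimal, \emph{syntactic} automaton, provided that states are allowed to form an orbit finite nominal set. Call it \emph{aperiodic} if no word permutes a finite set of its states in a nontrivial way.

\begin{thm}\label{thm:main}
Let $L\subseteq(\Sigma\times\D)^*$ be recognized by a deterministic register automaton. The following conditions are equivalent:
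\begin{enumerate}
\item $L$ is first-order definable;
\item for every finite $C\subseteq\D$, the language $L\cap(\Sigma\times C)^*$ is star-free;
\item the syntactic automaton of $L$ is aperiodic.
\end{enumerate}
\end{thm}

The content lies in the implication from (3) to (1). Condition (2) gives one sentence for each $C$, with no evident bound on quantifier depth, and we need one sentence for all words.

\runin{Decidability}
Aperiodicity speaks about finite sets of states of unbounded size. We show that sets of exponential size suffice.

\begin{thm}\label{thm:complexity}
It is decidable whether the language of a given deterministic register automaton is first-order definable. The problem is \textsc{ExpSpace}-complete.
\end{thm}

\runin{The method}
The idea that we take from~\cite{BKL14} is to describe an element of an orbit finite set by its least support, up to a local symmetry. We apply it to states, and also to strongly connected components of pairs of states. Aperiodicity forces the support of such a component to contain a value that tells the two states apart.

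A formula that follows a run has some registers that it does not know yet, and the proof is an induction on their number. Where few runs can proceed in parallel, all of them are funnelled through fewer unknowns. Where many can, we rename the input piece by piece to build a second run next to the given one. The supports of the components visited by these two runs form a bounded set of values, which the formula can guess.

\subsection{Background}
We recall the closest earlier work, and the sources of the tools that we use.

\runin{Finite alphabets}
By theorems of Sch\"utzenberger~\cite{Sch65} and of McNaughton and Papert~\cite{MP71}, a regular language is first-order definable if and only if it is star-free, if and only if its minimal automaton is aperiodic. Deciding this for deterministic automata is \textsc{PSpace}-complete, as shown by Cho and Huynh~\cite{CH91}. Our induction is modelled on Wilke's proof~\cite{Wil99}, which cuts a word at letters that shrink the set of states. Our lower bound is a succinct version of the construction in~\cite{CH91}.

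\runin{Register automata and logic}
Register automata are due to Kaminski and Francez~\cite{KF94}, and were compared with logics by Neven, Schwentick and Vianu~\cite{NSV04}. The definability problem was studied by Benedikt, Ley and Puppis~\cite{BLP10}. They proved it undecidable for nondeterministic automata. For deterministic automata, they decided definability in a logic with only local data comparisons, and some further special cases. A non-uniform notion of definability, in the spirit of condition (2), also appears in their work. They left the case of full first-order logic open, and we know of no later solution. Recently Pi\'orkowski~\cite{Pio26} designed a logic that captures nondeterministic register automata, which is a different question.

\runin{Orbit finite monoids}
Boja\'nczyk~\cite{Boj13} proved that aperiodicity characterizes first-order logic among languages with an orbit finite syntactic \emph{monoid}. Colcombet, Ley and Puppis~\cite{CLP15} matched this class with a guarded logic, and Boja\'nczyk and Stefa\'nski~\cite{BS20} matched it with automata that use each register value only once. The class is much smaller than ours: it contains neither example above. For alphabets $\Sigma\times\D$, Theorem~\ref{thm:main} extends the result of~\cite{Boj13}. Lemmas~\ref{lem:components} and~\ref{lem:unique} below are automaton versions of arguments about Green's relations from these papers, which also consider supports of Green's classes.

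\subsection{Structure of the paper}
The first part, Sections~\ref{sec:prelim}--\ref{sec:layers}, proves Theorem~\ref{thm:main}. Aperiodicity enters only through two lemmas in Section~\ref{sec:aperiodic}, and the induction is in Section~\ref{sec:layers}. The second part, Sections~\ref{sec:upper} and~\ref{sec:lower}, proves Theorem~\ref{thm:complexity}. Section~\ref{sec:other} shows that the characterization fails for ordered data.

\part{Aperiodicity and first-order logic}

\section{Data words and nominal automata}\label{sec:prelim}

Fix a finite set $\Sigma$ and a countably infinite set $\D$. Words are over the alphabet $\Sigma\times\D$, and a \emph{permutation} is a bijection of $\D$.

\runin{Nominal sets}
Suppose that permutations act on a set $X$. A set $C\subseteq\D$ \emph{supports} $x\in X$ if every permutation that fixes $C$ pointwise also fixes $x$. The set $X$ is \emph{nominal} if all its elements have finite supports, and \emph{orbit finite} if it has finitely many orbits. A relation or function is \emph{equivariant} if it is preserved by all permutations.

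\begin{fact}[{\cite{GP02}, \cite[Sections 4, 9, 10]{BKL14}}]\label{fact:nominal}\
\begin{enumerate}
\item Every element $x$ of a nominal set has a least finite support $\supp(x)$. We have $\supp(\pi(x))=\pi(\supp(x))$ for every permutation $\pi$, and $\supp(f(x))\subseteq\supp(x)$ for every equivariant function $f$.
\item Every single-orbit nominal set $\tau$ is isomorphic, for some $k$, to the set of non-repeating $k$-tuples of values, modulo a group of permutations of the $k$ coordinates. The least support of an element is the set of entries of its tuple.
\item Orbit finite nominal sets are closed under finite products, and under quotients by equivariant equivalence relations.
\end{enumerate}
\end{fact}

In (2) we call $k$ the \emph{dimension} of $\tau$, and write $\tau[\bar a]$ for the element given by a tuple $\bar a$.

\runin{Automata}
We use register automata in the form of~\cite[Section 6]{BKL14}. A \emph{memory state} consists of a control state and a partial valuation of the registers, which are initially undefined. A transition has a source, a label, a target, and a Boolean combination of equality constraints on the old registers, the input value and the new registers. The automaton is deterministic if there is one initial memory state, and every memory state has exactly one successor for each letter.

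The states of the \emph{syntactic automaton} of $L$ are words, where $u$ and $v$ are identified if $uz\in L\Leftrightarrow vz\in L$ for all $z$.

\begin{fact}[{\cite[Sections 3, 5, 6]{BKL14}}]\label{fact:syntactic}
If $L$ is recognized by a deterministic register automaton, then the states of its syntactic automaton form an orbit finite nominal set, and its transition function, initial state and accepting set are equivariant. It is the image of the reachable memory states under an equivariant homomorphism of automata.
\end{fact}

Fix such a language $L$. Let $Q$ be the set of states of its syntactic automaton, and let $d\geq 1$ bound the dimensions of the orbits of $Q$. We write $pu$ for the state reached from $p$ by the word $u$. By Fact~\ref{fact:nominal}(1), every value in $\supp(pu)$ belongs to $\supp(p)$ or occurs in $u$.

\section{Aperiodic automata}\label{sec:aperiodic}

\begin{defi}
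A \emph{cycle} of length $m\geq 2$ consists of distinct states $p_0,\ldots,p_{m-1}$ and a word $u$ such that $p_iu=p_{i+1}$, with indices modulo $m$. An automaton is \emph{aperiodic} if it has no cycle.
\end{defi}

Equivalently, a word that maps a finite set of states onto itself must fix each of them.

\begin{prop}\label{prop:easy}
In Theorem~\ref{thm:main}, (1) implies (2), and (2) implies (3).
\end{prop}
\begin{proof}
Over the finite alphabet $\Sigma\times C$, equality of values can be expressed by testing letters. Hence (1) implies (2), by~\cite{MP71}. Now consider a cycle as above. Let $v$ lead to $p_0$, and let $z$ be accepted from exactly one of $p_0,p_1$. Membership of $vu^tz$ in $L$ is not eventually constant in $t$. By~\cite{Sch65}, condition (2) fails for the set of values in $vuz$.
\end{proof}

\runin{Components}
A \emph{component} of a preorder $\leq$ is a class of the equivalence that relates $y$ and $y'$ when $y\leq y'\leq y$.

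\begin{lem}\label{lem:components}
Let $\leq$ be an equivariant preorder on a nominal set with $N$ orbits. Every sequence $y_1\leq y_2\leq\cdots$ meets at most $N$ components.
\end{lem}
\begin{proof}
It is enough to show that $y\leq y'$ implies $y'\leq y$ when $y$ and $y'$ are in one orbit. As $y$ has a finite support, we have $y'=\pi(y)$ for a permutation $\pi$ that moves finitely many values. By equivariance,
\[
y\leq\pi(y)\leq\pi^2(y)\leq\cdots,
\]
and this sequence returns to $y$ because $\pi$ has finite order.
\end{proof}

We use two preorders. For pairs of states, $(p,q)\leq(pu,qu)$ for every word $u$. For sets of at most $n$ states, $X\leq Xu$ for every word $u$. Both are equivariant preorders on orbit finite nominal sets.

\begin{lem}\label{lem:unique}
Suppose that $Q$ is aperiodic, and that the sets $X$ and $X'$ are in one component. Then all words that map $X$ onto $X'$ induce the same bijection from $X$ to $X'$.
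\end{lem}
\begin{proof}
Let $v$ map $X'$ onto $X$. Then $|X|=|X'|$, and $v$ is injective on $X'$. If $u$ maps $X$ onto $X'$, then $uv$ maps $X$ onto itself, so it is the identity there. Thus $u$ acts as the inverse of $v$.
\end{proof}

\runin{Twins and anchors}
The components of $Q\times Q$ form a nominal set, so each of them has a least support. We call it the \emph{anchor} of the component. By Fact~\ref{fact:nominal}(1), it is contained in $\supp(p)\cup\supp(q)$ for every pair $(p,q)$ in the component. In particular it has at most $2d$ elements.

\begin{defi}
States $p=\tau[\bar a]$ and $q=\tau[\bar b]$ are \emph{twins} if the set $I=\{i: a_i\neq b_i\}$ is nonempty, and the sets $\{a_i:i\in I\}$ and $\{b_i:i\in I\}$ are disjoint.
\end{defi}

\begin{exa}
Consider states $c$, $s[a]$ and $t[a,b]$, and labels $\mathsf{out}$ and $\mathsf{in}$. The letter $(\mathsf{out},a)$ takes $s[a]$ to $c$, and takes $s[b]$ to $t[b,a]$ for $b\neq a$. The letter $(\mathsf{in},a)$ takes $c$ to $s[a]$, and $t[b,a]$ to $s[b]$. All other transitions lead to a sink. The twins $(s[a],s[b])$ are in one component with $(c,t[b,a])$, and the anchor is $\{a,b\}$. The first run can forget $a$, but the two runs together cannot.
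\end{exa}

\begin{lem}\label{lem:anchor}
Suppose that $Q$ has no cycle of length two. If $p$ and $q$ are twins, then the anchor of the component of $(p,q)$ meets $\supp(p)\setminus\supp(q)$.
\end{lem}
\begin{proof}
Let $\mathcal C$ be the component and let $A$ be its anchor. Let $\sigma$ be the product of the transpositions $(a_i\ b_i)$ for $i\in I$. It exchanges $p$ and $q$, so $\sigma(\mathcal C)$ is the component of $(q,p)$. This is the mirror image of $\mathcal C$. Mirroring is an equivariant bijection on components, so it preserves least supports. Hence $\sigma(A)=A$.

Suppose that $A$ contains no $a_i$ with $i\in I$. Then it contains no such $b_i$ either, so $\sigma$ fixes $A$ pointwise. Therefore $\sigma(\mathcal C)=\mathcal C$, and some word takes $(p,q)$ to $(q,p)$. The states $p$ and $q$ have different least supports, so this is a cycle of length two.
\end{proof}

\section{Definable runs}\label{sec:runs}

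In this section and the next, we assume that $Q$ is aperiodic. Let $w=w_1\cdots w_\ell$ be a nonempty word.

\runin{Configurations}
A \emph{configuration} in $w$ is a triple $x=(j,\tau,\bar a)$. Here $j\in\{1,\ldots,\ell\}$, $\tau$ is an orbit of $Q$, and $\bar a$ is a non-repeating tuple of values that occur in $w$, whose length is the dimension of $\tau$. We put $\pos(x)=j$ and $\st(x)=\tau[\bar a]$. We write $x\to y$ if $\pos(x)\leq\pos(y)$ and
\[
\st(x)\,w_{\pos(x)+1}\cdots w_{\pos(y)}=\st(y).
\]
The run that starts in $x$ has a unique state at each later position. This state comes from a configuration, since its least support occurs in $w$.

\runin{Definability}
A value that occurs in $w$ is represented by a position that carries it. A configuration, or a bounded tuple or set of them, is thus described by boundedly many positions and an element of a fixed finite set. A relation on such objects is \emph{definable} if, for each choice of the finite components, it is given by one first-order formula in all words. Additional free variables are called \emph{parameters}.

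We use two facts freely. First, every equivariant property of a bounded tuple of states and letters is definable, since it depends only on the orbits involved and on equalities between values. Second, descriptions can be ordered lexicographically, so a formula can select the least object with a definable property.

Our goal is to define the relation $\to$ along the run from the initial state. We approach it from below.

\begin{defi}
A \emph{tracer} is a relation $\varphi$ on configurations, definable without parameters, such that in every word:
\begin{itemize}
\item[(T1)] $\varphi(x,y)$ implies $x\to y$;
\item[(T2)] $\varphi(x,y)$ and $x\to z\to y$ imply $\varphi(x,z)$;
\item[(T3)] $x\to y$ and $\pos(y)\leq\pos(x)+1$ imply $\varphi(x,y)$.
\end{itemize}
\end{defi}

The pairs in (T3) form a tracer, which we denote by $\varphi_0$.

\begin{lem}\label{lem:tracers}\
\begin{enumerate}
\item The composition of two tracers is a tracer, and it contains both.
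\item Let $\psi$ be definable with parameters, and contained in $\to$ for all their values. There is a tracer that contains every pair $x\to y$ for which, with some values of the parameters, $\psi(x,z)$ holds whenever $x\to z\to y$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), tracers are reflexive, so only (T2) needs checking. Let $\varphi(x,y)$ and $\varphi'(y,y')$, and let $x\to z\to y'$. By determinism, either $z\to y$ or $y\to z$. In the first case $\varphi(x,z)$ holds, and in the second $\varphi'(y,z)$ holds.

For (2), quantify the parameters of $\psi$ existentially. Add to $\varphi_0$ all pairs $(x,y)$ with $\pos(x)\leq\pos(y)$ that satisfy the following: at every position from $\pos(x)$ to $\pos(y)$ there is a configuration $z$ with $\psi(x,z)$, and at $\pos(y)$ it has the state of $y$. Conditions (T1) and (T2) follow from determinism.
\end{proof}

The next lemma deals with runs that have only boundedly many candidate states at each position.

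\begin{lem}\label{lem:narrow}
Let $n$ and $c$ be constants. Suppose that a set $X_j$ of at most $n$ states is definable, with parameters, for each position $j$. Call $j$ \emph{regular} if $X_jw_{j+1}=X_{j+1}$. There is a tracer that contains every pair $x\to y$ for which, with some values of the parameters:
\begin{itemize}
\item the run from $x$ is in $X_j$ at each position $j$ with $\pos(x)\leq j\leq\pos(y)$;
\item all but at most $c$ positions $j$ with $\pos(x)\leq j<\pos(y)$ are regular.
\end{itemize}
\end{lem}
\begin{proof}
For configurations $x$ and $y$ at positions $i\leq j$, let $\chi(x,y)$ say that:
\begin{itemize}
\item the positions $i,\ldots,j-1$ are regular;
\item $X_i$ and $X_j$ are in one component, and $\st(x)\in X_i$;
\item the bijection from Lemma~\ref{lem:unique} maps $\st(x)$ to $\st(y)$.
\end{itemize}
The last two conditions are equivariant, so $\chi$ is definable. By the first one, $w_{i+1}\cdots w_j$ maps $X_i$ onto $X_j$, so it induces that bijection. Hence $\chi(x,y)$ implies $x\to y$.

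Let $N$ be the number of orbits of sets of at most $n$ states. Along consecutive regular positions the sets $X_j$ increase in our preorder, so they meet at most $N$ components by Lemma~\ref{lem:components}. Thus a run as in the statement, and each of its prefixes, splits into at most $(c+1)N$ pieces that satisfy $\chi$, separated by single steps. Apply Lemma~\ref{lem:tracers}(2) to the composition of $2(c+1)N$ copies of $\chi\cup\varphi_0$.
\end{proof}

\section{Layers of patterns}\label{sec:layers}

We now generalize the problem, so that it can be solved by induction. Instead of single letters, we allow steps that are handled by a given tracer. Instead of all states, we allow only some partly specified ones.

A \emph{pattern} is like a configuration, except that some entries of the tuple may be \emph{blank}. An \emph{instance} of a pattern $\theta$ is a configuration obtained by writing values in all its blanks. The set of these values is the \emph{fill} of the instance. For a set $P$ of values that occur in $w$, let $\theta[P]$ be the set of patterns obtained by writing a value from $P$ in one blank of $\theta$. An instance of $\theta$ whose fill meets $P$ is an instance of a pattern in $\theta[P]$.

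\begin{defi}
A \emph{layering} assigns, to every word and all values of some parameters, a sequence $L_1,\ldots,L_m$ of sets of patterns, called \emph{layers}. The size of layers is bounded by a constant. The layers are indexed, in increasing order, by a definable set of positions, and membership in the layer with a given index is definable.

The layering has \emph{rank} $(k,n)$ if every pattern has at most $k$ blanks, and every layer has at most $n$ patterns with exactly $k$ blanks. These are the \emph{top} patterns.
\end{defi}

The consecutive numbering of layers is only notation; formulas refer to the next index. We assume nothing about the positions of the patterns in a layer. They may differ from each other and from the index.

For a tracer $\varphi$, a \emph{$\varphi$-path} is a sequence of configurations $x_s,\ldots,x_t$ such that each $x_r$ is an instance of a pattern in $L_r$, and $\varphi(x_r,x_{r+1})$ holds for $s\leq r<t$.

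\begin{prop}\label{prop:paths}
For every layering and every tracer $\varphi$, there is a tracer that contains $(x_s,x_t)$ for all $\varphi$-paths $x_s,\ldots,x_t$, in all words and for all values of the parameters.
\end{prop}

The proof is by induction on the rank, ordered lexicographically. In rank $(0,0)$ there are no paths. A layering of rank $(k,0)$ with $k>0$ also has rank $(k-1,n')$ for some $n'$. So fix a layering of rank $(k,n)$ with $n\geq 1$ and a tracer $\varphi$, and assume the proposition for all smaller ranks and all tracers.

\subsection{Links and cuts}
Put $K=4d+1$. Let $\theta\in L_r$ and $\theta'\in L_{r+1}$ be top patterns. An \emph{edge} from $\theta$ to $\theta'$ is a pair $(x,y)$ of instances of $\theta$ and $\theta'$ such that $\varphi(x,y)$. Its fill is the union of the fills of $x$ and $y$.

We say that $\theta$ is \emph{linked} to $\theta'$ if there is a list of $K$ edges from $\theta$ to $\theta'$ with pairwise disjoint fills. For $k=0$ the fills are empty and the list may repeat one edge, so this just means that an edge exists. Links form a definable bipartite graph between the top patterns of $L_r$ and those of $L_{r+1}$. We call $r$ \emph{full} if this graph has a matching of size $n$. In that case both layers have exactly $n$ top patterns, and all of them are matched.

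\begin{lem}\label{lem:cut}
For each $r<m$ that is not full, one can define a set $C_r$ of boundedly many patterns, each with at most $k$ blanks, such that:
\begin{itemize}
\item at most $n-1$ patterns in $C_r$ have $k$ blanks;
\item for every $\varphi$-path $x_r,x_{r+1}$, one of these two configurations is an instance of a pattern in $C_r$.
\end{itemize}
\end{lem}
\begin{proof}
Put in $C_r$ all patterns of $L_r$ and $L_{r+1}$ that are not top. By K\"onig's theorem, some set of at most $n-1$ top patterns contains an endpoint of every link. Add the least such set to $C_r$.

It remains to deal with edges between top patterns $\theta$ and $\theta'$ that are not linked. For $k=0$ there are none. For $k>0$, take the least among the maximal families of such edges with pairwise disjoint fills. It has fewer than $K$ members, so the union $P$ of their fills has at most $2kK$ elements. By maximality, $P$ meets the fill of every edge from $\theta$ to $\theta'$. Add $\theta[P]$ and $\theta'[P]$ to $C_r$. These patterns have $k-1$ blanks.
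\end{proof}

\subsection{Full stretches}
Call a $\varphi$-path $x_s,\ldots,x_t$ \emph{full} if $s,\ldots,t-1$ are full. Suppose that $s<t$, and choose a matching of size $n$ at each of these indices. This divides the top patterns of $L_s,\ldots,L_t$ into $n$ \emph{chains} $\theta_s,\ldots,\theta_t$, in which each pattern is linked to the next. The chains are used only in the proofs, and they need not be definable.

The following lemma is the heart of the argument.

\begin{lem}\label{lem:guess}
Let $k>0$, and let $N$ be the number of orbits of $Q\times Q$. For every full path $x_s,\ldots,x_t$ with $s<t$, there is a set $P$ of at most $2dNn$ values from $w$ with this property: whenever $x_r$ is an instance of a top pattern of $L_r$, its fill meets $P$.
\end{lem}
\begin{proof}
Fix one chain $\theta_s,\ldots,\theta_t$, and call $r$ a \emph{visit} if $x_r$ is an instance of $\theta_r$. It is enough to find $2dN$ values that meet the fill at every visit. We may assume that there is a visit and, after discarding an initial part of the path, that $s$ is a visit.

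The positions of $\theta_s,\ldots,\theta_t$ do not decrease, since consecutive patterns are joined by edges. Let $p_r$ be the state of the run from $x_s$ at the position of $\theta_r$. At a visit, $p_r=\st(x_r)$.

We build a companion for this run. More precisely, we choose for each $r$ a non-repeating $k$-tuple $\bar b_r$ of values that do not occur in $w$, so that
\begin{equation}\label{eq:companion}
(p_s,q_s)\leq(p_{s+1},q_{s+1})\leq\cdots\leq(p_t,q_t),
\end{equation}
where $q_r$ is the state obtained by writing $\bar b_r$ in the blanks of $\theta_r$.

The tuple $\bar b_s$ is arbitrary. Suppose that $\bar b_r$ has been chosen. Let $B$ consist of $\supp(p_r)$, $\supp(p_{r+1})$, and the values written in $\theta_r$ and $\theta_{r+1}$. All these values occur in $w$, and there are at most $4d<K$ of them. Since $\theta_r$ is linked to $\theta_{r+1}$, some edge $(x,y)$ between them has a fill disjoint from $B$. Choose a permutation $\pi$ that:
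\begin{itemize}
\item fixes $B$ pointwise;
\item maps the values in the blanks of $x$, in order, to $\bar b_r$;
\item maps the rest of the fill of $(x,y)$ to values that do not occur in $w$.
\end{itemize}
This is possible because $B$ is disjoint from both the fill and $\bar b_r$. Let $\bar b_{r+1}$ be the image under $\pi$ of the values in the blanks of $y$. Then $\pi(\st(x))=q_r$ and $\pi(\st(y))=q_{r+1}$, while $\pi$ fixes $p_r$ and $p_{r+1}$.

Let $u$ be the infix of $w$ that is read between the positions of $\theta_r$ and $\theta_{r+1}$. It takes $p_r$ to $p_{r+1}$, and it takes $\st(x)$ to $\st(y)$ by (T1). By equivariance, the word $\pi(u)$ takes $(p_r,q_r)$ to $(p_{r+1},q_{r+1})$. This proves~\eqref{eq:companion}.

By Lemma~\ref{lem:components}, the sequence~\eqref{eq:companion} meets at most $N$ components. The union of their anchors has at most $2dN$ elements. At a visit $r$, the states $p_r$ and $q_r$ arise from the same pattern with nonempty and disjoint fills. So they are twins, and $\supp(p_r)\setminus\supp(q_r)$ is the fill of $x_r$. By Lemma~\ref{lem:anchor}, this fill meets one of the anchors. Finally, discard the values that do not occur in $w$.
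\end{proof}

\begin{lem}\label{lem:full}
There is a tracer $\varphi_1$ that contains $(x_s,x_t)$ for all full paths $x_s,\ldots,x_t$.
\end{lem}
\begin{proof}
Tracers are reflexive, so we only consider paths with $s<t$.

Suppose first that $k>0$. Add $2dNn$ parameters, and let $P$ be the set of values that they carry. Define a new layering by replacing every top pattern $\theta$ with $\theta[P]$. It has rank $(k-1,n')$ for some $n'$. By Lemma~\ref{lem:guess}, every full path is a $\varphi$-path of the new layering, for some values of the new parameters. The induction hypothesis gives $\varphi_1$.

Now suppose that $k=0$, so that patterns are configurations. Take the indices of two layers $L_s$ and $L_t$ as new parameters. If $s<t$ and $s,\ldots,t-1$ are full, let $X_j$ consist of the states of all configurations $z$ at position $j$ such that $x\to z\to y$ for some edge $(x,y)$ between consecutive layers among $L_s,\ldots,L_t$. Otherwise let $X_j$ be empty. By (T1) and (T2), the condition $x\to z\to y$ can be written as $\varphi(x,z)\wedge j\leq\pos(y)$. Hence $X_j$ is definable.

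The $i$-th chain lies on a single run, whose state at position $j$ we denote by $\rho_i(j)$. Every edge that starts in this chain follows the same run. The positions spanned by these edges form an interval $I_i$, because the edges of the chain itself span an interval that contains all their starting points. Therefore
\[
X_j=\{\rho_i(j) : 1\leq i\leq n,\ j\in I_i\}.
\]
So $|X_j|\leq n$. A position $j<\ell$ is regular unless some $I_i$ ends at $j$ or begins at $j+1$, which leaves at most $2n$ exceptions. The run along a path from $L_s$ to $L_t$ stays in the sets $X_j$. Lemma~\ref{lem:narrow} gives $\varphi_1$.
\end{proof}

\subsection{Completing the induction}

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
The sets $C_r$, for those $r$ that are not full, form a layering of rank $(k,n-1)$. Let $\psi$ be the composition of $\varphi$, $\varphi_1$ and $\varphi$. It is a tracer. Let $\psi'$ be the tracer that the induction hypothesis gives for $\psi$ and the new layering.

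Consider a $\varphi$-path $x_s,\ldots,x_t$ in the original layering. If it is full, then $\psi(x_s,x_t)$ holds. Otherwise, let $r_1<\cdots<r_h$ be the indices among $s,\ldots,t-1$ that are not full. By Lemma~\ref{lem:cut}, we can choose $y_i\in\{x_{r_i},x_{r_i+1}\}$ that is an instance of a pattern in $C_{r_i}$.

From $y_i$ to $y_{i+1}$ the path makes at most one step, then follows a full path, and then makes at most one step. Hence $\psi(y_i,y_{i+1})$ holds. In the same way, $\psi(x_s,y_1)$ and $\psi(y_h,x_t)$ hold. Now $y_1,\ldots,y_h$ is a $\psi$-path of the new layering, so $\psi'(y_1,y_h)$ holds. The composition of $\psi$, $\psi'$ and $\psi$ is the required tracer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:easy}, it remains to prove that (3) implies (1). For each position $j$, let the layer $L_j$ consist of the entirely blank patterns at position $j$, one for each orbit of $Q$. The run of the automaton on $w$ is a $\varphi_0$-path through all these layers. Let $\varphi$ be the tracer given by Proposition~\ref{prop:paths}.

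Consider the sentence which says that $\varphi(x,y)$ holds for some $x$ and $y$, where $x$ is at the first position and has the state reached by the first letter, and $y$ is at the last position and has an accepting state. It holds in every nonempty word of $L$, by the choice of $\varphi$. It holds in no other word, by (T1). The empty word is handled separately.
\end{proof}

\part{Deciding first-order definability}

\section{Short cycles}\label{sec:upper}

We no longer assume that $Q$ is aperiodic. To test aperiodicity, we bound the length of a shortest cycle. We use a version for tuples of the sunflower lemma of Erd\H{o}s and Rado~\cite{ER60}. A \emph{sunflower} is a family of non-repeating tuples that agree on a proper subset of the coordinates, and whose sets of remaining entries, the \emph{petals}, are pairwise disjoint.

\begin{lem}\label{lem:sunflower}
Let $s\geq 2$ and $e\leq d$. Every family of more than $(d^2s)^e$ non-repeating $e$-tuples contains a sunflower with $s$ members.
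\end{lem}
\begin{proof}
Use induction on $e$. For $e=0$ there is no such family. For $e>0$, take a maximal subfamily of tuples with pairwise disjoint sets of entries. If it has at least $s$ members, we are done. Otherwise, fewer than $ds$ values meet every tuple. So more than $(d^2s)^{e-1}$ tuples have the same value in the same coordinate. Delete this coordinate from them, and apply the induction hypothesis.
\end{proof}

\begin{lem}\label{lem:short}
Let $Q$ have $N$ orbits. If $Q$ has a cycle, then it has one of length at most
\[
N\cdot\big(d^2(2d+1)\big)^d.
\]
\end{lem}
\begin{proof}
The bound is at least two, so we may assume that there is no cycle of length two. Suppose that a cycle $p_0,\ldots,p_{m-1}$ exceeds the bound. Call a value \emph{popular} if it belongs to the least supports of at least $m/2$ of these states. There are at most $2d$ popular values.

Choose a tuple for each state. By Lemma~\ref{lem:sunflower}, there are $2d+1$ states in one orbit whose tuples form a sunflower. One of them, say $p_i$, has no popular value in its petal. Let $p_j$ be another one. These states are twins, so by Lemma~\ref{lem:anchor} the anchor of the component of $(p_i,p_j)$ contains a value $a$ from the petal of $p_i$.

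All pairs $(p_{i+t},p_{j+t})$ belong to this component. Hence $a\in\supp(p_{i+t})\cup\supp(p_{j+t})$ for every $t$ modulo $m$. It follows that $a$ is popular, a contradiction.
\end{proof}

\begin{prop}\label{prop:upper}
First-order definability of the language of a deterministic register automaton can be decided in exponential space.
\end{prop}
\begin{proof}
By Fact~\ref{fact:syntactic}, we may take for $d$ the number of registers, or $1$ if there are none, and $Q$ has at most exponentially many orbits. So the bound $M$ from Lemma~\ref{lem:short} is exponential.

Call two memory states equivalent if they accept the same words. By Theorem~\ref{thm:main} and Lemma~\ref{lem:short}, the language is not definable if and only if there are reachable memory states $c_0,\ldots,c_{m-1}$, with $2\leq m\leq M$, and a word $u$, such that:
\begin{itemize}
\item $c_iu$ is equivalent to $c_{i+1}$ for all $i$ modulo $m$;
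\item $c_0$ is not equivalent to $c_1$.
\end{itemize}
Guess these memory states, and then guess $u$ letter by letter. Store only the orbit of the tuple
\[
(c_0,\ldots,c_{m-1},c_0v,\ldots,c_{m-1}v),
\]
where $v$ is the prefix guessed so far. The orbit is described by control states and by equalities between registers, so it takes exponential space.

A successor state uses only the old values and the input value, so it can be found by exhaustive search. Reachability and equivalence are tested by searching the exponentially large graphs of orbits of memory states and of their pairs. Savitch's theorem removes the nondeterminism.
\end{proof}

\section{A lower bound}\label{sec:lower}

The next result completes the proof of Theorem~\ref{thm:complexity}.

\begin{prop}
First-order definability of the language of a deterministic register automaton is \textsc{ExpSpace}-hard.
\end{prop}
\begin{proof}
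We reduce from the following \textsc{ExpSpace}-complete problem: given a deterministic Turing machine and a number $n\geq 1$ in unary, does the machine accept from the blank tape, using only the cells $0,\ldots,2^n-1$?

Our automaton stores the first two values of its input, and rejects if they are equal. From then on it ignores input values, and uses the two stored ones as bits. In this way it can simulate a finite automaton whose states are bit strings of polynomial length, provided that the next state is given by Boolean formulas of polynomial size. This is the case for the automaton below, which only compares, increments and decrements counters. A failed test, or an unexpected label, leads to a rejecting sink.

\runin{Choosing a prime}
The automaton reads the binary digits of a number $m$ with $2^n\leq m<2^{n+1}$. It then tests that $m$ is prime by trial division, reading one padding letter for each step of its counters. No state is repeated in this phase. A suitable $m$ exists by Bertrand's postulate.

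\runin{Checking one cell}
In the second phase the automaton stores $m$, a number $i<m$, a tape symbol $c$, a head position $h$ and a machine state $q$. Initially $i=h=0$, the symbol $c$ is blank, and $q$ is initial. It reads blocks of labels
\[
(1,b_1)\cdots(n,b_n)\,(q',a).
\]
It checks that $b_1\cdots b_n$ is $h$ in binary, and that $q'=q$. If $h=i$, it also checks that $a=c$, and replaces $c$ by the symbol that the machine writes. Then it updates $h$ and $q$ as the machine does on reading $a$, and fails if the head leaves the allowed cells.

Between blocks it may read the label $\#$, provided that $q$ is accepting. It then increments $i$ modulo $m$, and resets $c$, $h$ and $q$. It accepts when it is between blocks and $i=0$.

\runin{Correctness}
Suppose that the machine accepts. Let $u$ encode its computation, followed by $\#$, and let $v$ be a prefix that selects a prime $m$. Then $vu^t$ is accepted if and only if $m$ divides $t$. So the language is not definable.

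Suppose that the machine does not accept. We show that the reachable memory states contain no cycle. Then every restriction of the language to finitely many values is star-free, and the language is definable by Theorem~\ref{thm:main}.

A cycle, with its word $u$, must lie in the second phase. Rotating $u$ gives a cycle of the same length, and every label determines its place in a block. So we may assume that $u$ is a sequence of blocks and symbols $\#$.

If $u$ contains no $\#$, then $m$ and $i$ are constant on the cycle. The values of $h$ and $q$ are determined by the last block of $u$. The symbol $c$ is either never changed, or determined by $u$ and $i$. So the states on the cycle are all equal, which is impossible.

Otherwise, we may assume that $u$ ends with $\#$. The states on the cycle then differ only in $i$, and $u$ adds a constant to $i$ modulo $m$. This constant is nonzero and $m$ is prime, so the cycle passes through every value of $i$. Hence the part of $u$ before its first $\#$ passes the checks for every cell, and ends in an accepting state. It is therefore an accepting computation, a contradiction.
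\end{proof}

\section{Other models and perspectives}\label{sec:other}

Syntactic automata exist for other data symmetries too~\cite{BKL14}, so one may ask whether Theorem~\ref{thm:main} carries over. Lemma~\ref{lem:anchor} relies on exchanging two data values, and without this the theorem can fail.

\begin{exa}
Let the data values be the rational numbers, and let both automata and formulas compare them by order. Consider an automaton with labels $l$ and $r$, one register and one flag. The first letter initializes the register and raises the flag. Later, a letter $(l,a)$ raises the flag if $a$ equals the register, and lowers it otherwise. A letter $(r,b)$ writes $b$ to the register if the flag is raised and $b$ is larger than the register; in every case it lowers the flag. The automaton accepts when the flag is raised.

The register never decreases, so it would be constant on a cycle. The flag is determined by the register and the last letter. Hence the automaton is aperiodic, and all restrictions of its language to finitely many values are star-free.

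However, for $n\geq 3$ the word
\[
(l,1)(r,3)\ (l,2)(r,4)\ \cdots\ (l,n-2)(r,n)\ (l,n)
\]
is accepted if and only if $n$ is odd. This word, with its orders on positions and on values, is first-order interpretable in the linear order $\{1,\ldots,n\}$, uniformly in $n$. Parity of linear orders is not first-order definable, so neither is the language.
\end{exa}

We do not know whether first-order definability is decidable for deterministic automata over ordered data. Over equality, the problem is undecidable for nondeterministic automata~\cite{BLP10}, and we leave open the intermediate case of unambiguous ones.

\end{document}
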